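\documentclass[10pt,aps,prd,onecolumn,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\partial_\tau}

\begin{document}

\title{Stable Cosmic Acceleration and Geodesic Deviation in Chameleon Model with Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Late-time acceleration in the chameleon model has been argued to require a strong matter coupling. We prove that it occurs for every value of the coupling and is nonlinearly stable. For the inverse power-law potentials, and for a wide class of other run-away potentials, every expanding flat FLRW solution with dust ends in permanent acceleration. So does every sufficiently small perturbation of it on the three-torus, with no symmetry assumed and with the fifth force retained exactly. The perturbed spacetimes are future causally geodesically complete in the Einstein frame, and neighbouring dust particles accelerate apart in both conformal frames. For $V\propto\phi^{-n}$ the total state parameter after $N$ e-folds is $-1+n/(6N)+o(1/N)$, whatever the coupling. We also obtain the late-time observer area-distance in these inhomogeneous spacetimes.
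\end{abstract}
\maketitle

\section{Introduction}

The observed acceleration of the universe may be driven by a scalar field instead of a cosmological constant. If this field couples to matter, it mediates a fifth force. The chameleon model~\cite{KW,Brax} hides the force in dense regions by combining a run-away potential with a conformal coupling of strength $\beta$. Its phase space~\cite{RB,Pal}, its limitations~\cite{WHK} and its fit to recent data~\cite{WGW} have all been studied.

Zaregonbadi, Saba and Farhoudi~\cite{ZSF} examined this model with dust and $V=M^{4+n}/\phi^n$ on a flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) background. Assuming $\dot\phi=3M_{\rm Pl}H/\beta$, they concluded that late-time acceleration needs $n>0$ and $\beta\gg1$. They also derived the geodesic deviation equation (GDE) and the area-distance on that background.

Rigorous results come in two groups. For spatially homogeneous spacetimes, Rendall~\cite{Ren} proved late-time acceleration when $V'/V\to0$, and Bieli~\cite{Bieli} obtained no-hair theorems with a direct matter coupling. Without symmetry, future stability is known for potentials with a positive minimum~\cite{Rin08,AMV}, for exponential potentials~\cite{HR,Rin09,Ber}, and for dust with a cosmological constant~\cite{HS,Fri17}; see Ref.~\cite{BFW} for the situation in 2026. The extension to more general potentials was raised in Refs.~\cite{Ren,HR}. We know of no such theorem for an inverse power-law potential, even without matter, or for dust subject to a scalar fifth force. The question is a real one, because strongly coupled models have a short-wavelength instability in their adiabatic regime~\cite{BFT}.

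Here we remove the assumption on $\dot\phi$, the restriction on $\beta$ and the symmetry. Our main result is the following.

\begin{theorem}\label{main}
Let $\beta$ be any real number and let $V$ be admissible in the sense of Sec.~II, for example $V=M^{4+n}/\phi^n$ with $n>0$. Take any flat FLRW solution with dust on the torus $\mathbb T^3$ that is expanding at a time $t_0$. There is a finite $k$ such that all smooth initial data that satisfy the constraints and are sufficiently $C^k$-close to it at $t_0$ generate a spacetime with these properties.
\begin{enumerate}
\item It is future causally geodesically complete in the Einstein frame.
\item After a finite time, the distance between any two neighbouring dust particles has a positive second proper-time derivative forever, in both the Einstein and Jordan frames.
\item The local deceleration parameter tends to $-1$ uniformly. For $V=M^{4+n}/\phi^n$, after $N$ local e-folds,
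\begin{equation}\label{rate}
\frac{\phi^2}{M_{\rm Pl}^2}=2nN+o(N),\qquad w^{(\rm tot)}=-1+\frac{n}{6N}+o(1/N).
\end{equation}
\end{enumerate}
\end{theorem}

Section~II specifies the model. Section~III treats the FLRW solutions, and Sec.~IV proves the global existence result without symmetry, which is the core of the work. Section~V uses the timelike and null GDE to complete the proof of Theorem~\ref{main} and to find the area-distance. Section~VI summarizes the results and their limits.

\section{Chameleon Model and Field Equations}

We set $M_{\rm Pl}=1$ and use the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\tfrac12R-\tfrac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)\right]+S_{\rm m}[e^{2\beta\phi}g_{\mu\nu}],
\end{equation}
where $g$ is the Einstein-frame metric and $e^{2\beta\phi}g$ is the Jordan-frame metric. For dust with Einstein-frame density $\rho\geq0$ and unit velocity $u$, the field equations are
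\begin{align}
R_{\mu\nu}&=\partial_\mu\phi\,\partial_\nu\phi+Vg_{\mu\nu}+\rho\left(u_\mu u_\nu+\tfrac12g_{\mu\nu}\right),&
\Box\phi&=V'+\beta\rho,\label{fe1}\\
u^\nu\nabla_\nu u_\mu&=-\beta\left(\partial_\mu\phi+u_\mu u^\nu\partial_\nu\phi\right),&
\nabla_\mu(\rho u^\mu)&=\beta\rho\,u^\mu\partial_\mu\phi.\label{fe2}
\end{align}
Put $\lambda\equiv-V'/V$. We call a smooth potential on $\phi>0$ \emph{admissible} if $V>0$, $V'<0$, $V\to\infty$ as $\phi\to0$, and $\lambda$ and each of its derivatives tend to zero as $\phi\to\infty$. For $n>0$, examples are $M^{4+n}/\phi^n$, the same plus a positive constant, and $M^4\exp(M^n/\phi^n)$.

Local well-posedness follows from Four\`es-Bruhat's argument for ordinary dust~\cite{FB,CB}, which we now check in the presence of the coupling. It rests on Leray's theorem~\cite{Leray,CB}. Consider a quasilinear system with diagonal principal part, whose diagonal operators are strictly hyperbolic with a common time direction. Suppose that the $j$th operator has order $m_j-n_j$, and that everything else in the $j$th equation contains at most $m_k-n_j-1$ derivatives of the $k$th unknown. Then smooth data have a unique smooth local solution, which depends continuously on the data in sufficiently high Sobolev norms.

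In wave coordinates, Eqs.~(\ref{fe1}) for $\Psi=(g,\phi)$ have the form $g^{\mu\nu}\partial_\mu\partial_\nu\Psi=f_1(\Psi,\partial\Psi)+\rho f_2(\Psi,u)$. Apply the transport operator $u\cdot\partial+\nabla\cdot u-\beta u\cdot\partial\phi$, which annihilates $\rho$. The result has the strictly hyperbolic principal part $u^\sigma g^{\mu\nu}\partial_\sigma\partial_\mu\partial_\nu\Psi$ and contains no derivative of $\rho$. Together with Eqs.~(\ref{fe2}), it is a Leray system with $(m_j,n_j)=(3,0),(2,1),(1,0)$ for $\Psi,u,\rho$. The undifferentiated equations and $u\cdot u=-1$ propagate by homogeneous transport equations. The wave gauge propagates as usual, because the total energy-momentum tensor is conserved. We therefore have local existence, geometric uniqueness and Cauchy stability on compact time intervals.

\section{Homogeneous Cosmological Equations}

For the flat FLRW metric with scale factor $a(t)$ and $H=\dot a/a$,
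\begin{equation}\label{flrw}
3H^2=\tfrac12\dot\phi^2+V+\rho,\qquad \dot H=-\tfrac12(\dot\phi^2+\rho),\qquad
\ddot\phi+3H\dot\phi=-V'-\beta\rho,\qquad \rho\propto a^{-3}e^{\beta\phi}.
\end{equation}
Define $N=\ln(a/a_0)$, $\Omega_V=V/(3H^2)$, $\Omega_m=\rho/(3H^2)$ and $q=-1-\dot H/H^2$, so that $w^{(\rm tot)}=(2q-1)/3$. A subscript $N$ denotes $d/dN$. Then
\begin{equation}\label{qN}
q=2-3\Omega_V-\tfrac32\Omega_m,\qquad \phi_{NN}+(2-q)\phi_N=3\lambda\Omega_V-3\beta\Omega_m .
\end{equation}

The strong-coupling condition of Ref.~\cite{ZSF} originates in the assumption $\phi_N=3/\beta$, which fixes the kinetic fraction at $3/(2\beta^2)$. This assumption is never exact for a power law with $n\neq0$. Indeed, it makes $\rho$ constant, and then Eqs.~(\ref{qN}) require $V'+3V/\beta$ to be constant on an interval of $\phi$.

\subsection{Accelerated Phase for Run-Away Potentials}

The argument here is close in spirit to Refs.~\cite{Ren,Bieli}. We need a form of it that holds for all $\beta$ and all expanding data. Since $2(1+q)=3(1-\Omega_V)+\phi_N^2/2$, we have the identity
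\begin{equation}\label{logistic}
(\ln\Omega_V)_N=2(1+q)-\lambda\phi_N=3(1-\Omega_V)-\tfrac12\lambda^2+\tfrac12(\phi_N-\lambda)^2,
\end{equation}
in which $\beta$ does not appear. Hence
\begin{equation}\label{ineq}
(\Omega_V^{-1})_N\leq3-\left(3-\tfrac12\lambda^2\right)\Omega_V^{-1}.
\end{equation}

Let $V$ be admissible and $H_0=H(t_0)>0$. Because $H$ is non-increasing and $3H^2\geq V>0$, the quantities $\dot\phi$, $\rho$, $V$ and $V'$ stay bounded, $\phi$ stays away from zero, and $H$ stays positive. The solution thus exists for all $t\geq t_0$. Also $\dot H\geq-3H^2$, so $N\to\infty$. There are two cases.

If $H\to0$, then $V\to0$. Hence $\phi\to\infty$ and $\lambda\to0$, and inequality (\ref{ineq}) gives $\Omega_V\to1$.

If $H\to H_\infty>0$, then $\dot\phi^2+\rho$ is integrable and has a bounded derivative, so it tends to zero. Thus $V\to3H_\infty^2$ and $\Omega_V\to1$, and $\phi$ has a limit. A finite limit would make $\ddot\phi$ tend to a positive number, contradicting $\dot\phi\to0$.

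In both cases, for every $\beta$,
\begin{equation}\label{homlim}
\phi\to\infty,\qquad\Omega_V\to1,\qquad q\to-1,\qquad aH\to\infty .
\end{equation}

There is also a criterion at finite time. Let $\lambda_0$ be the supremum of $\lambda$ over $\{V\leq3H_0^2\}$; for the inverse power law, $\lambda_0=n\,\Omega_{V0}^{-1/n}/\phi_0$. If $\lambda_0^2<2$, inequality (\ref{ineq}) bounds $\Omega_V^{-1}$ by a convex combination of $\Omega_{V0}^{-1}$ and $6/(6-\lambda_0^2)<3/2$. Since $q\leq2-3\Omega_V$, a universe with $\Omega_{V0}>2/3$ and $\lambda_0^2<2$ accelerates now and at all later times, whatever the coupling.

\subsection{Potentials with Negative Index}

If $n$ is a negative integer, no coupling gives permanent acceleration. Suppose that $H>0$ and $q<0$ from some time on. Then $V>\dot\phi^2+\rho/2$, so $\Omega_V>1/3$ and $\phi$ never vanishes. We may take $\phi>0$, using $(\phi,\beta)\to(-\phi,-\beta)$ when $n$ is even. As $V\leq3H^2$, the field is bounded and the solution is global, with $a\to\infty$. Equation (\ref{qN}) gives
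\begin{equation}
\phi_{NN}+(2-q)\phi_N\leq-|n|/\phi+3|\beta|\Omega_m,\qquad 2<2-q\leq3 .
\end{equation}
If $H\to0$ then $\phi\to0$, and otherwise $\Omega_m\to0$. Either way the right side is eventually below a negative constant, and then so is $\phi_N$. This contradicts $\phi>0$. Permanent acceleration is therefore decided by the sign of $n$ and not by $\beta$.

\section{Cosmological Equations without Symmetry}

\subsection{Comoving Frame}

We use an orthonormal frame with $e_0=u$, whose spatial vectors $e_a$ are Fermi-transported along the dust, as in Ref.~\cite{Fri98}. The flow may have vorticity. Write $\phi_{,\mu}=e_\mu\phi$ and
\begin{equation}
K_{ab}=g(\nabla_{e_a}u,e_b),\qquad \Gamma_{ab}=\tfrac12\epsilon_{bcd}\,g(e_c,\nabla_{e_a}e_d),\qquad \alpha_a=g(\nabla_uu,e_a)=-\beta\phi_{,a}.
\end{equation}
With $\varpi_a=\epsilon_{acd}K_{cd}$ and $\Delta_{ac}=\Gamma_{ca}-\delta_{ac}\tr\Gamma$, the commutators are
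\begin{equation}\label{comm}
[e_0,e_a]=\alpha_ae_0-K_{ac}e_c,\qquad \tfrac12\epsilon_{acd}[e_c,e_d]=\varpi_ae_0+\Delta_{ac}e_c .
\end{equation}
Define $P_{ab}=R_{b00a}$, $B_{ab}=\frac12\epsilon_{bcd}R_{cd0a}$ and $F_{ab}=\frac14\epsilon_{acd}\epsilon_{bjl}R_{jlcd}$. Cartan's structure equations and the pair symmetry of the Riemann tensor give
\begin{equation}\label{curv}
\begin{aligned}
P_{ab}&=e_0K_{ab}+K_{ac}K_{cb}-e_a\alpha_b-\alpha_a\alpha_b+\epsilon_{bcd}\Gamma_{ac}\alpha_d,\\
B_{ab}&=e_0\Gamma_{ab}+K_{ac}\Gamma_{cb}+\epsilon_{bcd}\alpha_cK_{ad},\\
-B_{ba}&=\epsilon_{acd}e_cK_{db}-\varpi_a\alpha_b-\Delta_{ac}K_{cb}-\epsilon_{acd}\epsilon_{bjl}\Gamma_{cj}K_{dl},\\
F_{ab}&=\epsilon_{acd}e_c\Gamma_{db}-\Delta_{ac}\Gamma_{cb}+\tfrac12\epsilon_{acd}\epsilon_{bjl}(K_{cj}K_{dl}-\Gamma_{cj}\Gamma_{dl}).
\end{aligned}
\end{equation}
The field equations (\ref{fe1}) imply
\begin{gather}
P_{ab}-F_{ab}=\phi_{,a}\phi_{,b}-\tfrac12(\phi_{,0}^2+\phi_{,c}\phi_{,c}+\rho)\delta_{ab},\qquad
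B_{ab}-B_{ba}=\epsilon_{abc}\phi_{,0}\phi_{,c},\label{ein}\\
\tr P=V-\phi_{,0}^2-\tfrac12\rho,\qquad \tr F=\tfrac12(\phi_{,0}^2+\phi_{,c}\phi_{,c})+V+\rho,\label{traces}\\
e_0\phi_{,0}-e_c\phi_{,c}+\phi_{,0}\tr K-\alpha_c\phi_{,c}+\epsilon_{cdj}\Gamma_{dj}\phi_{,c}=-V'-\beta\rho .\label{kg}
\end{gather}
In vacuum, and with $\alpha_a$ prescribed, Eqs.~(\ref{ein}) form the symmetric hyperbolic system of Refs.~\cite{ERW,BB}. Here the fifth force inserts second derivatives of $\phi$ through $e_a\alpha_b$, and this term breaks the symmetry.

We normalize with the local rate $h\equiv\sqrt{V(\phi)/3}$:
\begin{equation}
D_\mu=h^{-1}e_\mu,\quad K_{ab}=h(\delta_{ab}+\kappa_{ab}),\quad\Gamma_{ab}=h\nu_{ab},\quad
\psi=D_0\phi,\quad p_a=D_a\phi,\quad r=\rho/h^2,\quad\theta=\tr\kappa .
\end{equation}
Starting from a spacelike slice $\mathbb T^3$, take comoving coordinates $x^i$ and the time $\tau$ that vanishes on the slice and obeys $D_0\tau=1$. Then
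\begin{equation}
D_0=\pt,\qquad D_a=\zeta_a\pt+E_a^i\partial_i .
\end{equation}
Collect the unknowns as $W=(\kappa,\nu,\psi,p)$ and $U=(W,r,\zeta)$. The symbol $Q$ denotes any polynomial in $(U,\lambda)$ without constant or linear terms, with coefficients depending only on $\beta$. Since $D_\mu\ln h=-\frac12\lambda D_\mu\phi$ is of type $Q$, we find
\begin{equation}\label{L}
\begin{aligned}
L^1_{ab}&\equiv D_0\kappa_{ab}-\epsilon_{acd}D_c\nu_{db}+\beta D_ap_b=-2\kappa_{ab}-\kappa_{ba}+(\theta-\tfrac12r)\delta_{ab}+Q,\\
L^2_{ab}&\equiv D_0\nu_{ab}+\epsilon_{acd}D_c\kappa_{db}=-\nu_{ab}+\beta\epsilon_{abc}p_c+Q,\\
L^3&\equiv D_0\psi-D_ap_a=-3\psi+3\lambda-\beta r+Q,\\
L^4_a&\equiv D_0p_a-D_a\psi=-p_a+Q,\\
L^5&\equiv D_0\theta+\beta D_ap_a=-2\theta-\tfrac12r+Q,\\
L^6_a&\equiv D_b\kappa_{ab}-D_a\theta=Q,\\
L^7_{ab}&\equiv D_ap_b-D_bp_a=Q .
\end{aligned}
\end{equation}
The first two lines are Eqs.~(\ref{ein}), with $-B_{ba}$ taken from the third line of (\ref{curv}). The third is Eq.~(\ref{kg}). The fourth and seventh are the commutators (\ref{comm}) acting on $\phi$. The fifth is the equation for $\tr P$, and the sixth is the antisymmetric part of the third line of (\ref{curv}).

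The continuity equation, and $[D_0,D_a]$ acting on the coordinates, give
\begin{equation}\label{transport}
\begin{aligned}
\pt r&=-[3+\theta-(\beta+\lambda)\psi]\,r,&
\pt\zeta_a&=-(1-\tfrac12\lambda\psi)\zeta_a-\kappa_{ac}\zeta_c-(\beta+\tfrac12\lambda)p_a,\\
\pt\phi&=\psi,&
\pt E_a^i&=-(1-\tfrac12\lambda\psi)E_a^i-\kappa_{ac}E_c^i .
\end{aligned}
\end{equation}

For pointwise estimates we use the trace-free part of $L^1$, the equations $L^2,\dots,L^5$, and the equations for $r$ and $\zeta$. When $\zeta$ is small they can be solved for the time derivatives:
\begin{equation}\label{ode}
\pt U=\mathcal LU+3\lambda\,\mathbf e_\psi+\mathcal Q(U,\lambda)+G,\qquad G=\mathcal A^a(\zeta)E_a^i\partial_iU .
\end{equation}
Here $\mathbf e_\psi$ is the unit vector along $\psi$, the matrices $\mathcal A^a$ are smooth, and $\mathcal Q$ is smooth and vanishes to second order at the origin. The constant matrix $\mathcal L$ is triangular after splitting $\kappa$ into its trace, shear and antisymmetric parts. Its eigenvalues are $-1$, $-2$ and $-3$, so
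\begin{equation}\label{semi}
\|e^{\tau\mathcal L}\|\leq Ce^{-3\tau/4}.
\end{equation}
Let $X=(\kappa-\frac13\theta\delta,\nu,p,r,\zeta)$, which contains all of $U$ except $\theta$ and $\psi$. Setting $X=0$ in Eqs.~(\ref{curv})--(\ref{kg}) and (\ref{transport}) shows that the $X$-components of $\mathcal LU$ and $\mathcal Q$ then vanish, while the $\psi$-component of $\mathcal Q$ equals $-(\theta-\frac12\lambda\psi)\psi$.

\subsection{Energy Identity for Arbitrary Coupling}

The fifth-force term can be absorbed using $L^5$, $L^6$ and $L^7$. For arbitrary functions $W$, the Leibniz rule gives
\begin{align}
\kappa\cdot L^1+\nu\cdot L^2&=\tfrac12D_0(|\kappa|^2+|\nu|^2)+D_c(\epsilon_{acd}\nu_{ab}\kappa_{db})+\beta\kappa_{ab}D_ap_b,\nonumber\\
\kappa_{ab}D_ap_b&=\kappa\cdot L^7-p\cdot L^6+D_c(\kappa_{ac}p_a-\theta p_c)+\theta D_ap_a,\nonumber\\
\theta D_ap_a&=D_0(\theta\psi+\tfrac12\beta\psi^2)-\psi L^5-(\theta+\beta\psi)L^3,\nonumber\\
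\psi L^3+p\cdot L^4&=\tfrac12D_0(\psi^2+|p|^2)-D_c(\psi p_c).\nonumber
\end{align}
Combining these with $m=1+5\beta^2$, we obtain
\begin{equation}\label{id}
D_0J^0+D_cJ^c=\kappa\cdot L^1+\nu\cdot L^2+m(\psi L^3+p\cdot L^4)+\beta\left[\psi L^5+p\cdot L^6-\kappa\cdot L^7+(\theta+\beta\psi)L^3\right],
\end{equation}
where
\begin{equation}
\begin{aligned}
J^0&=\tfrac12(|\kappa|^2+|\nu|^2)+\beta\theta\psi+\tfrac12\beta^2\psi^2+\tfrac12m(\psi^2+|p|^2),\\
J^c&=\epsilon_{acd}\nu_{ab}\kappa_{db}+\beta(\kappa_{ac}p_a-\theta p_c)-m\psi p_c .
\end{aligned}
\end{equation}
Since $|\beta\theta\psi|\leq\frac14|\kappa|^2+3\beta^2\psi^2$, we have $J^0\geq\frac14|W|^2$ for every $\beta$. The dust costs no derivative, because its equation in (\ref{transport}) contains $\theta$ undifferentiated.

\subsection{Global Evolution}

Norms are taken over $\mathbb T^3$, with $\|f\|_{H^s}^2=\sum_{|I|\leq s}\|\partial^If\|_{L^2}^2$ and $\partial$ a spatial coordinate derivative. Put $\hat E=e^{3\tau/4}E$ and
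\begin{equation}
S(\tau)^2=\|U\|_{H^s}^2+\|\hat E\|_{H^s}^2+\sum_{1\leq|I|\leq s}\|\partial^I\phi\|_{L^2}^2 .
\end{equation}

\begin{theorem}\label{global}
For each $\beta$ there are an integer $s$ and constants $C,\eta_0>0$ with the following property. Let $V$ be admissible and $0<\eta\leq\eta_0$. Choose $\phi_*>2$ such that $|d^k\lambda/d\phi^k|\leq\eta^2$ for $\phi\geq\phi_*-1$ and $0\leq k\leq s$. Then any smooth solution with $\phi\geq\phi_*$ and $S\leq\eta^2$ at $\tau=0$ extends to $[0,\infty)\times\mathbb T^3$, with $\phi\geq\phi_*-1$ and
\begin{equation}\label{bounds}
|U|+|\pt U|\leq C\eta^2,\qquad |X|+|\pt X|+|D_aU|\leq C\eta^2e^{-\tau/2}.
\end{equation}
Moreover $\phi\to\infty$ and $U,\pt U\to0$, uniformly as $\tau\to\infty$.
\end{theorem}

The proof allows the highest derivatives to grow at a rate independent of $s$ and recovers the low derivatives by interpolation. This device comes from work on big bang formation~\cite{FRS}. We use the standard Moser inequalities~\cite{Taylor}: for $|I|\leq s$ and $|I_1|+\dots+|I_k|\leq j$,
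\begin{equation}\label{moser}
\begin{gathered}
\|fg\|_{H^s}\leq C\left(\|f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|g\|_\infty\right),\qquad
\|\partial^{I_1}f\cdots\partial^{I_k}f\|_{L^2}\leq C\|f\|_\infty^{k-1}\|f\|_{H^j},\\
\|[\partial^I,f]g\|_{L^2}\leq C\left(\|\partial f\|_\infty\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_\infty\right),
\end{gathered}
\end{equation}
together with the resulting bound for smooth functions of bounded arguments.

Let $\mu=\mu(\beta)\geq1$ be the constant fixed in Step 3. Take $s\geq32\mu$, and then take $\eta_0$ small. Constants $C$ may depend on $\beta$ and $s$, but not on $\eta$ or $\tau$. Let $[0,T)$ be the largest interval on which the solution exists in our gauge and satisfies
\begin{equation}\label{boot}
|U|\leq\eta,\qquad\phi\geq\phi_*-1,\qquad S\leq\eta e^{\mu\tau}.
\end{equation}
We improve all three bounds.

\emph{Step 1: pointwise bounds.} Equations (\ref{transport}) give $|\hat E|\leq C\eta^2$. The interpolation inequality
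\begin{equation}\label{interp}
\|f\|_{C^2}\leq C\|f\|_{H^4}\leq C\|f\|_\infty^{1-4/s}\|f\|_{H^s}^{4/s}
\end{equation}
then yields
\begin{equation}\label{G}
\|U\|_{C^2}+\|\hat E\|_{C^2}\leq C\eta e^{\tau/8},\qquad |E_a^i\partial_iU|+\|G\|_{C^1}\leq C\eta^2e^{-\tau/2}.
\end{equation}
Duhamel's formula for Eq.~(\ref{ode}), with (\ref{semi}), gives $|U|\leq C\eta^2$. The $X$-components of $\mathcal Q$ are bounded by $C\eta|X|$. The same formula therefore gives
$\sup e^{\tau/2}|X|\leq C\eta^2+C\eta\sup e^{\tau/2}|X|$,
and hence $|X|\leq C\eta^2e^{-\tau/2}$. Substituting back into Eq.~(\ref{ode}) proves (\ref{bounds}) on $[0,T)$. Applying (\ref{interp}) to the decaying field $\zeta$ also gives $|\partial\zeta|\leq C\eta$.

The $\psi$-component of Eq.~(\ref{ode}) now reads
\begin{equation}\label{psi}
\pt\psi=-\gamma\psi+3\lambda+f,\qquad\gamma=3+\theta-\tfrac12\lambda\psi\in[2,4],\qquad|f|\leq C\eta^2e^{-\tau/2}.
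\end{equation}
Since $\lambda>0$, integration along a flow line gives
\begin{equation}\label{mono}
\phi(\tau)=\phi(0)+\int_0^\tau\psi_+\,d\tau'+O(\eta^2),\qquad
\psi_+(\tau)=3\int_0^\tau e^{-\int_{\tau'}^\tau\gamma}\,\lambda\,d\tau'\geq0 .
\end{equation}
Thus $\phi\geq\phi_*-C\eta^2$, and the first two bounds in (\ref{boot}) are improved.

\emph{Step 2: the slope of the potential.} Let $y_1(\tau)$ and $y_2(\tau)$ be the suprema of $|\partial U|$ and $|\partial\phi|$ up to time $\tau$. Differentiating Eq.~(\ref{ode}) and $\pt\phi=\psi$ in space, and using (\ref{semi}) and (\ref{G}), we get
\begin{equation}
y_1\leq C\eta^2+C\eta y_1+C\eta^2y_2,\qquad y_2\leq C\eta^2+\int_0^\tau y_1\,d\tau' .
\end{equation}
Gronwall's inequality gives $1+y_2\leq2e^{C\eta^2\tau}$. Hence $y_2^s\leq Ce^\tau$ for small $\eta$.

By the chain rule, $\partial^I\lambda(\phi)$ with $1\leq|I|\leq s$ is a sum of terms with $k\geq1$ factors $\partial\phi$ carrying at most $s-k$ further derivatives. Their coefficients are at most $C\eta^2$. By (\ref{moser}), interpolation and Young's inequality, each product has $L^2$ norm at most
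\begin{equation}
Cy_2^{k-1}\|\partial\phi\|_{H^{s-k}}\leq C\,(y_2^s)^{\frac{k-1}{s-1}}\|\partial\phi\|_{H^{s-1}}^{\frac{s-k}{s-1}}\leq C\left(y_2^s+\|\partial\phi\|_{H^{s-1}}\right).
\end{equation}
Therefore $\|\lambda(\phi)\|_{H^s}\leq C\eta^2e^{\mu\tau}$. It follows from (\ref{moser}), (\ref{boot}) and (\ref{G}) that
\begin{equation}\label{high}
\|Q\|_{H^s}\leq C\eta^2e^{\mu\tau},\qquad\|\pt U\|_{H^{s-1}}\leq C\eta e^{\mu\tau}.
\end{equation}
The nonlinear terms in the equation for $\hat E$ obey the same bound as $Q$.

\emph{Step 3: the highest derivatives.} For $|I|\leq s$,
\begin{equation}
[\partial^I,D_a]W=[\partial^I,\zeta_a]\pt W+e^{-3\tau/4}[\partial^I,\hat E_a^i]\partial_iW .
\end{equation}
This has $L^2$ norm at most $C\eta^2e^{\mu\tau}$. For the first term we use $|\partial\zeta|+|\pt W|\leq C\eta$ and (\ref{high}); for the second we use (\ref{G}). Consequently each $L^j$ evaluated on $\partial^IW$ equals a linear expression in $\partial^IU$, with constant coefficients depending only on $\beta$, plus an $L^2$ error of size $C\eta^2e^{\mu\tau}$. The differentiated transport equations for $r,\zeta,\hat E,\phi$ have the same structure.

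Define
\begin{equation}
\mathcal E^2=\sum_{|I|\leq s}\int_{\mathbb T^3}\left[(J^0+\zeta_cJ^c)(\partial^IW)+|\partial^I(r,\zeta,\hat E)|^2\right]d^3x+\sum_{1\leq|I|\leq s}\|\partial^I\phi\|^2_{L^2}.
\end{equation}
For small $\eta$, the quantities $\mathcal E$ and $S$ are equivalent, with constants depending only on $\beta$. We have
\begin{equation}
D_0J^0+D_cJ^c=\pt(J^0+\zeta_cJ^c)+\partial_i(E_c^iJ^c)-(\pt\zeta_c+\partial_iE_c^i)J^c,
\end{equation}
and the last bracket is $O(\eta)$. Apply identity (\ref{id}) to each $\partial^IW$, integrate over $\mathbb T^3$, and add the transport equations. The result is
\begin{equation}\label{energy}
\frac{d\mathcal E^2}{d\tau}\leq2\mu_0\mathcal E^2+C\eta^2e^{\mu\tau}\mathcal E .
\end{equation}
The constant $\mu_0\geq0$ comes only from the constant-coefficient linear terms, so it depends on $\beta$ but not on $s$. We fix $\mu=\mu_0+1$. Then $S\leq C\eta^2e^{\mu\tau}$, which improves the last bound in (\ref{boot}).

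\emph{Step 4: continuation.} Suppose that $T<\infty$. The fields $U,E,\phi$ are bounded in $C^1$ on $[0,T)$. Repeating Step 3 at any order $s'>s$, the inequalities (\ref{moser}) give $d\mathcal E^2/d\tau\leq C_{T,s'}(1+\mathcal E^2)$. All fields therefore extend smoothly to $\tau=T$. The matrix $E$ remains invertible, as it solves a linear equation with bounded coefficients. The slice $\tau=T$ is spacelike, because $g^{\tau\tau}=-h^2(1-|\zeta|^2)$.

By Sec.~II the solution extends beyond this slice, and the frame and coordinates extend by transport along $u$. The improved bounds keep (\ref{boot}) valid for a further time. This contradicts the choice of $T$, so $T=\infty$.

\emph{Step 5: the limits.} Suppose that $\phi(\tau,x)\leq\bar\phi$. By (\ref{mono}), the earlier part of that flow line has $\phi_*-1\leq\phi\leq\bar\phi+1$. On this interval $\lambda$ has a positive minimum $\bar\lambda$, so $\psi_+(\tau')\geq\frac34\bar\lambda(1-e^{-4\tau'})$. Equation (\ref{mono}) then bounds $\tau$ in terms of $\bar\phi$, independently of $x$. Hence $\phi\to\infty$ and $\lambda\to0$ uniformly.

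Duhamel's formula now gives $\limsup\|U\|_\infty\leq C\eta\limsup\|U\|_\infty$. Thus $U\to0$, and $\pt U\to0$ by Eq.~(\ref{ode}). This proves Theorem~\ref{global}.

\subsection{Admissible Initial Data}

On a constant-time slice of an FLRW solution,
\begin{equation}
\kappa=(H/h-1)\delta,\qquad\psi=\dot\phi/h,\qquad r=\rho/h^2,\qquad E=(ah)^{-1}\delta,\qquad\nu=p=\zeta=0 .
\end{equation}
All of these tend to zero by (\ref{homlim}), while $\phi\to\infty$. Every expanding FLRW solution therefore meets the hypotheses of Theorem~\ref{global} strictly at some time $t_1$. By Cauchy stability on $[t_0,t_1]$, so do all its sufficiently small perturbations. It remains to derive properties 1--3 of Theorem~\ref{main} from Theorem~\ref{global}.

Theorem~\ref{global} also covers data that are not close to a homogeneous geometry. Take any metric on $\mathbb T^3$ multiplied by $\ell^2$, with scalar curvature ${}^{(3)}\!R$. Let $u$ be normal to the slice, let $\phi\geq\phi_*$ be constant with $\psi=0$, and set $K_{ab}=H\delta_{ab}$ with $H>0$ and $3H^2=V+\max|{}^{(3)}\!R|$. The constraints hold with $\rho=3H^2-V+{}^{(3)}\!R/2\geq0$. Here $S=O(1/\ell)$, so the theorem applies for large $\ell$, although the density contrast can be of order one.

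\section{Geodesic Deviation without Symmetry}

Define the local Hubble and deceleration parameters by $H=\frac13\tr K=h(1+\theta/3)$ and $q=-1-e_0H/H^2$. The number of local e-folds is $N=\int(1+\theta/3)\,d\tau=\tau+o(\tau)$. In this section $\mathcal O$ denotes a term bounded by $Ce^{-\tau/2}$.

Inserting (\ref{bounds}) into Eqs.~(\ref{curv}) gives
\begin{equation}\label{iso}
P_{ab}=-qH^2\delta_{ab}+h^2\mathcal O,\qquad F_{ab}=H^2\delta_{ab}+h^2\mathcal O,\qquad B_{ab}=h^2\mathcal O,\qquad e_aH=h^2\mathcal O .
\end{equation}
The curvature thus takes the FLRW form at each point, up to exponentially small terms. The traces (\ref{traces}) yield $3H^2=h^2(3+\frac12\psi^2+\mathcal O)$ and $e_0H=-h^2(\frac12\psi^2+\mathcal O)$. Hence
\begin{equation}\label{qloc}
1+q=\frac{\psi^2}{2+\psi^2/3}+\mathcal O\longrightarrow0 .
\end{equation}

For the inverse power law, $\lambda=n/\phi$. By Eq.~(\ref{psi}), the ratio $\chi=\psi/\lambda$ obeys
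\begin{equation}
\pt\chi=-(\gamma-\psi/\phi)\chi+3+f/\lambda .
\end{equation}
Here $\gamma-\psi/\phi\to3$. Also $f/\lambda\to0$, since $\phi$ grows at most linearly in $\tau$. Thus $\chi\to1$ uniformly, and $\pt\phi^2=2n\chi\to2n$. Equation (\ref{qloc}) then gives
\begin{equation}\label{qrate}
1+q=\frac{n}{4N}+o(1/N).
\end{equation}
Since $1+w^{(\rm tot)}=\frac23(1+q)$, this proves (\ref{rate}) and property 3.

\subsection{Deviation of Timelike Worldlines}

The dust follows geodesics of the Jordan metric. By (\ref{comm}), the spatial separation of neighbouring particles obeys $e_0\xi_b=\xi_aK_{ab}$. Differentiating again gives the exact deviation equation
\begin{equation}
e_0e_0\,\xi_b=\xi_a\left(R_{b00a}+e_a\alpha_b+\alpha_a\alpha_b-\epsilon_{bcd}\Gamma_{ac}\alpha_d\right),
\end{equation}
whose last three terms describe the fifth force.

To treat both frames together, let $\sigma=0$ for the Einstein frame and $\sigma=\beta$ for the Jordan frame. The measured separation is $\bar\xi=e^{\sigma\phi}\xi$, and the proper-time derivative is $d/d\bar t=e^{-\sigma\phi}h\,\pt$. In matrix notation,
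\begin{equation}
\frac{d^2\bar\xi}{d\bar t^2}=e^{-2\sigma\phi}h^2\,\bar\xi\left[(1+\kappa-\tfrac12\lambda\psi)(1+\kappa+\sigma\psi)+\pt\kappa+\sigma\pt\psi\right].
\end{equation}
By (\ref{bounds}), the square bracket is the unit matrix plus $O(\eta^2)$. The Cauchy-Schwarz inequality therefore gives, for all $\tau\geq0$,
\begin{equation}
\frac{d^2|\bar\xi|}{d\bar t^2}\geq\frac{\bar\xi}{|\bar\xi|}\cdot\frac{d^2\bar\xi}{d\bar t^2}\geq(1-C\eta^2)\,e^{-2\sigma\phi}h^2\,|\bar\xi|>0 .
\end{equation}
This proves property 2.

Next take an Einstein-frame causal geodesic with affine parameter $\varsigma$ and tangent $\omega(e_0+v_ae_a)$, where $\omega>0$ and $|v|\leq1$. Along it,
\begin{equation}\label{omega}
\frac{d\omega}{d\varsigma}=-\omega^2(K_{ab}v_av_b+\alpha_av_a),\qquad\frac{d\tau}{d\varsigma}=\omega h(1+\zeta_av_a).
\end{equation}
As $K_{ab}v_av_b\geq0$, we have $d\ln\omega/d\tau\leq2|\beta||p|$, which is integrable. Thus $\omega$ is bounded. The rate $h$ is bounded because $\phi\geq\phi_*-1$, and so $d\tau/d\varsigma$ is bounded. The slices are compact, so $\tau\to\infty$ along a future-inextendible causal curve. Hence $\varsigma\to\infty$, which proves property 1 and completes the proof of Theorem~\ref{main}.

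\subsection{Deviation of Null Geodesics}

Consider a light ray reaching a comoving observer at time $\tau_o$. We work in the Einstein frame, normalize $\omega=1+z$, and keep $z$ in a fixed bounded interval. By Eqs.~(\ref{omega}), $\tau_o-\tau$ is then bounded along the ray.

Let $\mathcal J$ be the $2\times2$ matrix of deviation vectors on the screen, and put $\Pi=-d\mathcal J/d\varsigma$, with $\mathcal J=0$ and $\Pi=1$ at the observer. By (\ref{iso}), the null GDE is $d^2\mathcal J/d\varsigma^2=-\omega^2H^2(1+q+\mathcal O)\mathcal J$. In terms of redshift,
\begin{equation}
\frac{d\mathcal J}{dz}=\frac{(1+\mathcal O)\,\Pi}{(1+z)^2H},\qquad
\frac{d\Pi}{dz}=-H(1+q+\mathcal O)\mathcal J,\qquad
\frac{dH}{dz}=\frac{(1+q+\mathcal O)H}{1+z}.
\end{equation}
Let $Y=\int_0^zdz'/H$ along the ray. The pair $\mathcal J=Y/(1+z)$, $\Pi=1+z-HY$ has the correct initial values. It solves the first two equations up to $\mathcal O$ terms in the dimensionless variables $(H_o\mathcal J,\Pi)$. Gronwall's inequality therefore gives the area-distance $d_A=\sqrt{\det\mathcal J}$ as
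\begin{equation}
d_A=\frac{1+O(e^{-\tau_o/2})}{1+z}\int_0^z\frac{dz'}{H}.
\end{equation}
This is the familiar FLRW formula~\cite{EvE}, now valid without symmetry and with a varying state parameter. For the inverse power law, Eq.~(\ref{qrate}) gives $H/H_o=1+\frac{n}{4N_o}\ln(1+z)+o(1/N_o)$. Hence
\begin{equation}
H_od_A=\frac{z}{1+z}-\frac{n}{4N_o}\left[\ln(1+z)-\frac{z}{1+z}\right]+o(1/N_o),
\end{equation}
uniformly in the position of the observer and the direction of observation. The first term is the de Sitter value. The leading correction depends on the index of the potential and not on the coupling.

\section{Conclusions}

We have shown that strong coupling is not needed for late-time acceleration in the chameleon model. For power-law potentials, the coupling plays no part in whether the acceleration is permanent: every expanding flat FLRW solution ends in it if $n>0$, and none does if $n$ is a negative integer.

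The main advance is that the acceleration survives general small inhomogeneous perturbations in the full nonlinear theory, including vorticity and gravitational waves. This holds for every coupling and every admissible potential, and it rests on the energy identity (\ref{id}), which absorbs the fifth force. The case $\rho=0$ gives the nonlinear stability of intermediate inflation for these potentials. Through the GDE we have also obtained the relative acceleration of the dust and the area-distance in the perturbed spacetimes.

The results concern a single dust component on compact slices. The permitted size of the perturbation depends on $\beta$, on $V$ and on the background solution, and we have not estimated it. In particular, the theorem allows transient growth of the kind found in Ref.~\cite{BFT}, and it does not describe collapsed or screened bodies. Which parameters fit the present observations is a separate question.

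\end{document}
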